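# Low-entropy level set flows do not disconnect: a short proof in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernstein and S. Wang proved that the level set flow of a closed connected hypersurface in $\mathbb R^4$ with entropy at most that of $\mathbb S^2\times\mathbb R$ stays connected. We give a short proof using the smooth graphs that approximate the level set flow. It needs no structure theory for singularities and no genericity theorem, and it works in every dimension.

## 1. Introduction

Hypersurfaces are smooth, properly embedded and without boundary. For an $m$-dimensional hypersurface or varifold $M$, put

$$\rho_{y,\tau}(x)=(4\pi\tau)^{-m/2}e^{-|x-y|^2/4\tau},\qquad F_{y,\tau}(M)=\int_M\rho_{y,\tau},\qquad F=F_{0,1}.$$

The entropy of $M$ is $\lambda(M)=\sup_{y,\tau}F_{y,\tau}(M)$ [CM]. The numbers $\Lambda_k=\lambda(\mathbb S^k)=\lambda(\mathbb S^k\times\mathbb R^l)$ satisfy $2>\Lambda_1>\Lambda_2>\dots>1$ [St]. We count the empty set as connected.

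**Theorem.** *Let $n\ge2$, and let $\Sigma\subset\mathbb R^{n+1}$ be a closed connected hypersurface with $\lambda(\Sigma)\le\Lambda_{n-1}$. Let $\Gamma_t$ be its level set flow. Then for every $t\ge0$ the set $\Gamma_t$ is connected, and $\mathbb R^{n+1}\setminus\Gamma_t$ has at most two components.*

The flow is allowed to fatten. The case $n=3$ is the main theorem of Bernstein and S. Wang [BSW, Theorem 1.1].

**Previous results.** The case $n=2$ follows from Bernstein and L. Wang's classification of low-entropy shrinkers in $\mathbb R^3$ [BW1]. The proof in [BSW] combines their structure theory of singularities in $\mathbb R^4$ [BW2] with Ilmanen's boundary motions.

The simplest earlier route that I know is through Chodosh, Choi, Mantoulidis and Schulze [CCMS2], which simplifies part of [CCMS1]. They show for $n=3$ that a generic perturbation of $\Sigma$ flows smoothly to a round point. The theorem then follows by approximating $\Sigma$ from both sides, as in [BSW, §4]. Besides the classical facts in §2 below, their proof uses:

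- cyclic unit-regular Brakke flows through singularities;
- the Marques–Neves solution of the Willmore conjecture;
- the classification [BW1], which rests on Brendle's theorem on genus zero shrinkers;
- the Colding–Ilmanen–Minicozzi rigidity of cylinders, and the Frankel property of shrinkers.

With substantially more work, Chodosh, Mantoulidis and Schulze [CMS] obtain the same generic regularity for $n\le5$. For larger $n$ their result is conditional on hypotheses about shrinkers and stable cones.

**What is new.** The proof below uses none of the ingredients in that list. Its inputs are the Evans–Spruck approximation, standard parabolic theory and the facts in §2. Varifolds occur only as limits of smooth flows, in two compactness arguments. The argument is the same for all $n$, and to my knowledge the theorem is new for $n\ge6$.

**The idea.** A superlevel set of the smooth approximation $u^\epsilon$ splits when a saddle descends through that level. We magnify the graph at any critical point that descends at a definite speed. The limit is a smooth ancient flow whose curvature is bounded by a Jacobi field, and such a flow comes from a round cylinder (§3). The entropy bound leaves only the vertical cylinder $\mathbb S^n\times\mathbb R$. So the critical point lies on a tiny isolated peak (§4), and cannot disconnect anything (§5).

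**Borrowed ideas.** Other positive Jacobi fields were used in place of $H$ by Smoczyk [Sm] and Lin [L]. Lemma 1 is an analogue of the Haslhofer–Kleiner curvature estimate [HK], with a different proof. Rescaling where a curvature ratio is almost extremal follows White [W2]. That topological change forces a cylinder was shown for mean convex flows by White [W4], and used for entropy bounds by Hershkovits and White [HW]. The last paragraph of §5 adapts an argument from [BSW].

## 2. Classical facts

Put $N=n+1$. In §§2–3, flows are smooth mean curvature flows of oriented hypersurfaces $M_t\subset\mathbb R^{N+1}$ with bounded entropy. The unit normal is $\nu$, the mean curvature is $H=\operatorname{div}\nu$, and the velocity is $-H\nu$. Set

$$\Box=\partial_t-\Delta,\qquad J=\Box-|A|^2 .$$

Then $\Box x=0$, $JH=0$, and $J(\nu\cdot\omega)=0$ for each constant vector $\omega$. Also $J|A|\le0$ where $A\neq0$.

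For $X=(x,t)$, write $P(X,r)=B_r(x)\times(t-r^2,t]$ and $\Theta(X,r)=F_{x,r^2}(M_{t-r^2})$. Let $O=(0,0)$.

**(A) Monotonicity** [H1, EH]. For $s<t$ we have $F_{y,\tau}(M_t)\le F_{y,\tau+t-s}(M_s)$, with equality only if the flow shrinks homothetically. In particular $\Theta(X,r)$ is nondecreasing in $r$. If $f\ge0$ is bounded in $C^2$ and $\Box f\le0$, then

$$f(x,t)\le\int_{M_s}f\,\rho_{x,t-s}\qquad(x\in M_t).$$

**(B) Local regularity** [W3]. There are positive constants $\kappa(N)$ and $C_k(N)$ such that, if the entropy is at most $2$ and $\Theta(X,r)\le1+\kappa$, then $|\nabla^kA|\le C_kr^{-1-k}$ in $P(X,\kappa r)$ for all $k\ge0$. Consequently, weak convergence of such flows is smooth convergence wherever the limit is smooth with multiplicity one.

**(C) Compactness** [I, 7.1; W1]. A *weak shrinker* is an integral $N$-varifold of finite entropy that is stationary for $F$. Suppose that flows $(M^j_t)_{t\le0}$ have uniformly bounded entropy, and that

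$$\Theta_j(O,r)-\Theta_j(O,1/r)\to0\quad\text{for every }r>1.$$

Then along a subsequence there is a weak shrinker $V$ such that $M^j_t\to\sqrt{-t}\,V$ as measures for all $t<0$, and the Gaussian areas converge. This is Brakke's compactness theorem together with the equality case of monotonicity, as in the construction of tangent flows.

Monotonicity also gives $\lambda(V)=F(V)$ for every weak shrinker. Hence $F(V)\ge1$ unless $V=0$, and $V$ has multiplicity one almost everywhere if $F(V)<2$.

**(D) Mean convex shrinkers** [H2; CM, Theorem 10.1]. A connected hypersurface of finite entropy with $H=x\cdot\nu/2\ge0$ is a hyperplane or a rotation of $\mathbb S^k(\sqrt{2k})\times\mathbb R^{N-k}$, with $1\le k\le N$.

We will use the following consequence of (C) twice.

**(E)** *If a weak shrinker $V$ with $F(V)<2$ contains a nonempty smooth properly embedded shrinker $S$, then $V=S$.* Indeed, stationarity is a linear condition, so $V-S$ is a weak shrinker. It has $F(V-S)<1$, so it is zero.

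## 3. Ancient flows with curvature bounded by a Jacobi field

Call a flow $(M_t)_{t\le0}$ *admissible* if its entropy is at most $\Lambda_1$ and, for some constant vector $\omega$,

$$|A|\le\phi:=\nu\cdot\omega .$$

The flow *at scale $R$*, namely $R^{-1}M_{R^2t}$, is again admissible, with $R\phi$ in place of $\phi$. In this section $c$ and $C$ depend only on $N$.

**Lemma 1.** *There is $c>0$ such that, if $X$ is a point of an admissible flow and $r\phi(X)\le c$, then $|\nabla^kA|\le C_kr^{-1-k}$ in $P(X,\kappa r)$. In particular, $|\nabla H|\le C\phi^2$ everywhere.*

*Proof.* By (B) and scaling, it suffices to show that $\phi(X)\le c$ implies $\Theta(X,1)\le1+\kappa$. If no $c$ works, there are admissible flows $M^j$ through $O$ with

$$\phi_j(O)\le j^{-2j},\qquad\Theta_j(O,1)>1+\kappa .$$

Rotate them so that they have the same normal $e$ at $O$. For some integer $0\le m<j$,

$$\Theta_j(O,j^{2m+2})-\Theta_j(O,j^{2m})\le2/j .$$

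Replace $M^j$ by the flow at scale $j^{2m+1}$. Then still $\phi_j(O)\to0$, and (C) gives a limit $V$ with $1+\kappa\le F(V)<2$.

Fix $0<\delta<1/6$. On $M^j_t$, for $-1\le t\le0$, define

$$\eta=1-\frac{\phi_j}{\delta^3}-\frac{1-\nu\cdot e}{\delta^2}-\frac{(x\cdot e)^2}{\delta}-5\delta(1+t).$$

Where $\eta>0$, we have $|A|\le\phi_j<\delta^3$, $1-\nu\cdot e<\delta^2$ and $|x\cdot e|<\sqrt\delta$. At such points,

$$\Box\eta=-\frac{|A|^2\phi_j}{\delta^3}+\frac{|A|^2\,\nu\cdot e}{\delta^2}+\frac{2\big(1-(\nu\cdot e)^2\big)}{\delta}-5\delta\le\delta^4+4\delta-5\delta\le0 .$$

Apply (A) to $f=\max(\eta,0)^3\le1$. For large $j$ this gives

$$(1-6\delta)^3\le F\big(M^j_{-1}\cap\{|x\cdot e|\le\sqrt\delta\}\big).$$

Let $j\to\infty$ and then $\delta\to0$. The part of $V$ in the hyperplane $e^\perp$ has Gaussian area at least $1=F(e^\perp)$. Since $V$ has multiplicity one, it contains all of $e^\perp$. By (E), $V=e^\perp$, which contradicts $F(V)\ge1+\kappa$. ∎

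**Proposition 2.** *Suppose that an admissible flow has $H>0$ at some point. Then there are $R_j\to\infty$ such that $R_j^{-1}M_{-R_j^2}$ converges locally smoothly, with multiplicity one, to a rotation of $\mathbb S^k(\sqrt{2k})\times\mathbb R^{N-k}$ with $k\ge1$. The limiting normal points away from the axis.*

*Proof.* Since $|H|\le\sqrt N\phi$, there is a least $K\in(0,\sqrt N]$ such that

$$\psi:=K\phi-H\ge0$$

on the whole flow. Note that $J\psi=0$.

*Step 1: $\psi$ almost vanishes somewhere at every scale.* Given $0<\sigma<1/4$, choose a point $X_\sigma=(x_\sigma,t_\sigma)$ where $\psi<\sigma K\phi$. We claim that there is $L=L(N,K)\ge1$ such that, for every $R>0$, some point of the flow in $\overline{P(X_\sigma,R)}$ satisfies

$$R\phi\le L,\qquad R\psi\le4\sqrt N L\sigma. \tag{1}$$

Put $q=(|x-x_\sigma|^2+t_\sigma-t)/R^2$. On the compact part $Q=\{t\le t_\sigma,\ q\le1\}$ of the flow, consider

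$$W=-\psi+\sigma\big(K\phi-2qH+KL/R\big).$$

Any point of $Q$ with $W>0$ and $R\phi\le L$ satisfies (1). Suppose, then, that $R\phi>L$ wherever $W>0$. At those points,

$$0\le K\phi-H<2\sigma(K\phi-qH).$$

This forces $q<1$ and $H>K\phi/2$, so $|A|^2\ge K^2\phi^2/(4N)$. We also have $\Box q=-(2N+1)/R^2$, $|\nabla q|\le2/R$ and $1/R\le\phi$. With Lemma 1, we obtain at those points

$$\frac{JW}{\sigma}=\frac{(4N+2)H}{R^2}+4\nabla q\cdot\nabla H-\frac{KL|A|^2}{R}\le\Big(C-\frac{K^3L}{4N}\Big)\frac{\phi^2}{R}.$$

Fix $L$ so large that the right side is negative.

Let $a=\max_Q|A|^2$. Since $W(X_\sigma)>0$, the function $e^{-at}W$ has a positive maximum on $Q$. At that point $q<1$, so $\Delta W\le0$ and $\partial_tW\ge aW$. Hence $JW\ge0$ there. This contradiction proves the claim.

*Step 2: the blow-down.* Choose $\sigma_j\to0$, and then $R_j\to\infty$ with $X_{\sigma_j}\in P(O,R_j)$. Let $M^j$ be the flow at scale $R_j$, with functions $\phi_j$ and $\psi_j$. Since $\Theta(O,\cdot)$ is monotone and bounded, (C) gives a subsequential limit $\sqrt{-t}\,V$ with $F(V)<2$. By (1), there is a bounded sequence of points $Y_j$ of $M^j$ with

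$$\phi_j(Y_j)\le L,\qquad\psi_j(Y_j)\to0 .$$

We may assume that $Y_j$ converges.

Call a point of $V$ *regular* if $V$ is a smooth multiplicity one hypersurface near it. Lemma 1 gives uniform curvature estimates in backward parabolic balls of a fixed size about the $Y_j$. The limit there is smooth, and it is embedded with multiplicity one because its entropy is less than $2$.

The $\psi_j$ are nonnegative solutions of $J\psi_j=0$. By the parabolic Harnack inequality, $\psi_j\to0$ near some slightly earlier point $(\sqrt{-t_1}\,x_1,t_1)$, where $t_1<0$ and $x_1$ is regular.

Let $S$ be the component of the regular set that contains $x_1$, and put $S_t=\sqrt{-t}\,S$. By (B), the convergence is smooth near each point of $S_t$, for all $t<0$. Since $S$ is connected, repeated use of the Harnack inequality gives $\psi_j\to0$ at each point of $S_t$ when $t<t_1$. Fix such a $t$. After passing to a subsequence so that the normals converge, we have

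$$0\le K\lim_j\phi_j=H=\frac{x\cdot\nu}{2|t|}\le\frac{|x|}{2|t|}\qquad\text{on }S_t. \tag{2}$$

By (2) and Lemma 1, each $x\in S_t$ is the centre of a ball in which $\sqrt{-t}\,V$ is regular, and the radius is bounded below when $|x|$ is bounded. So every limit point of $S$ is regular, and therefore lies in $S$. Thus $S$ is properly embedded, and $H\ge0$ on it.

By (D) and (E), $V=S$ is a hyperplane or a round cylinder. If it were a hyperplane, every point $X$ of the original flow would have $\lim_{r\to\infty}\Theta(X,r)=F(V)=1$. Then (B) would give $A\equiv0$, contrary to hypothesis. So $V$ is a cylinder. The convergence is smooth by (B), and the normal points outward by (2). ∎

## 4. Critical points of the approximating functions

**Reduction to $\lambda(\Sigma)<\Lambda_{n-1}$.** For a closed hypersurface, $\limsup F_{y,\tau}\le1$ as $(y,\tau)$ leaves the compact subsets of $\mathbb R^N\times(0,\infty)$. This holds uniformly under small smooth perturbations. Hence entropy is upper semicontinuous under such perturbations, and it is attained whenever it exceeds $1$.

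Flow $\Sigma$ smoothly for a short time. During this time the theorem holds by the Jordan–Brouwer separation theorem. If the entropy then equals $\Lambda_{n-1}$, equality holds in (A). In that case the flow shrinks homothetically to a point, and the theorem is clear. Otherwise we restart the flow. So we may assume $\lambda(\Sigma)<\Lambda_{n-1}$.

**The approximation.** Let $d$ be a signed distance function to $\Sigma$, with either choice of sign, and let $u_0=\zeta(d)$. Here $\zeta$ is smooth and odd, $\zeta'>0$ on a small interval about $0$, and $\zeta'=0$ elsewhere. Scale $\zeta$ so that $|Du_0|\le1$ and $|D^2u_0|\le1$. Outside a compact set, $u_0$ equals a constant $c_\infty\neq0$.

Fix $0<s_0<|c_\infty|$ so small that the parallel hypersurfaces $\Sigma_s=\{u_0=s\}$ have $\lambda(\Sigma_s)<\Lambda_{n-1}$ for $|s|\le s_0$. For these $s$, the set $\{u_0>s\}$ is connected and $Du_0\ne0$ on $\Sigma_s$.

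By Evans and Spruck [ES, §4], the problem

$$u^\epsilon_t=\Big(\delta_{ij}-\frac{u^\epsilon_iu^\epsilon_j}{\epsilon^2+|Du^\epsilon|^2}\Big)u^\epsilon_{ij},\qquad u^\epsilon(\cdot,0)=u_0 \tag{3}$$

has a smooth bounded solution with $|Du^\epsilon|\le1$. For fixed $\epsilon$, all its derivatives are bounded on bounded time intervals. As $\epsilon\to0$, $u^\epsilon$ converges locally uniformly to the level set solution $u$, and $\Gamma_t=\{u(\cdot,t)=0\}$.

The coefficient matrix in (3) lies between $0$ and the identity. Comparison with $c_\infty\pm Ce^{t-x\cdot\xi}$, for unit vectors $\xi$, therefore gives

$$|u^\epsilon-c_\infty|\le Ce^{t-|x|}, \tag{4}$$

with $C$ independent of $\epsilon$. In particular, $u^\epsilon\to u$ uniformly on each $\mathbb R^N\times[0,T]$.

Equation (3) says that the graph of $u^\epsilon/\epsilon$ moves by mean curvature in $\mathbb R^{N+1}$. Give it the upward normal, and put $v=\nu\cdot e_{N+1}\in(0,1]$. Initially $|A|\le v|D^2u_0|/\epsilon\le v/\epsilon$. Since $J|A|\le0=Jv$, the maximum principle [EH, §4] preserves this:

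$$\epsilon|A|\le v\le1. \tag{5}$$

**Proposition 3.** *Given $T,\delta>0$, the following holds for all sufficiently small $\epsilon$. Suppose that at a point $(x,t)$ with $t\le T$,*

$$|u^\epsilon|\le s_0,\qquad Du^\epsilon=0,\qquad u^\epsilon_t\le-\delta .$$

*Then there is $r\in(0,\delta)$ such that $u^\epsilon(\cdot,t)<u^\epsilon(x,t)$ on $\partial B_r(x)$.*

*Proof.* Suppose that there are counterexamples $(x_i,t_i)$ with $\epsilon_i\to0$. Then $t_i>0$, and the $x_i$ are bounded by (4). We may assume that $s_i=u^{\epsilon_i}(x_i,t_i)\to s$. Let $G^i_t$ be the graph of $(u^{\epsilon_i}(\cdot,t)-s_i)/\epsilon_i$.

The initial graphs $G^i_0=\{(x,z):u_0(x)=s_i+\epsilon_iz\}$ converge locally smoothly to $\Sigma_s\times\mathbb R$, on which $v=0$. By the coarea formula, the area of $G^i_0\cap B_R(0)$ is at most

$$CR^N+\epsilon_i^{-1}\int_{\{|u_0-s_i|\le\epsilon_iR\}}|Du_0|\le C(R^N+R),$$

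so Gaussian tails are uniformly small. Consequently, for all bounded sequences $y_i$ and $\tau_i>0$,

$$\limsup_iF_{y_i,\tau_i}(G^i_0)\le\lambda(\Sigma_s),\qquad\int_{G^i_0}v\,\rho_{y_i,\tau_i}\to0. \tag{6}$$

(If $\tau_i\to0$, the upper limit is at most $1$, by the smooth convergence.)

By (5), $\Box\big(e^{-t/\epsilon_i^2}v\big)\le0$. At the critical point, $v=1$. So (A) and (6) give $e^{-t_i/\epsilon_i^2}\to0$, that is, $t_i/\epsilon_i^2\to\infty$.

Now magnify:

$$M^i_t=\epsilon_i^{-1}\big(G^i_{t_i+\epsilon_i^2t}-(x_i,0)\big),\qquad -t_i/\epsilon_i^2\le t\le0 .$$

These flows satisfy $|A|\le v\le1$, and $H(O)=-u^{\epsilon_i}_t(x_i,t_i)\ge\delta$. By (A) and (6), for all fixed $y,\tau,t$,

$$\limsup_iF_{y,\tau}(M^i_t)\le\lambda(\Sigma_s)<\Lambda_{n-1}\le\Lambda_1 .$$

A subsequence therefore converges locally smoothly to an ancient flow of entropy at most $\lambda(\Sigma_s)$. As this is less than $2$, the limit is embedded with multiplicity one. It is admissible, with $\phi=v$.

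Let $S\cong\mathbb S^k\times\mathbb R^{N-k}$ be the cylinder given by Proposition 2. Then $\Lambda_k<\Lambda_{n-1}$, so $k\ge n$. On $S$ the function $v$ is nonnegative and odd under the antipodal map, so it vanishes. Thus the axis of $S$ contains the vertical direction, and

$$S=\mathbb S^n(\sqrt{2n})\times\mathbb R\subset\mathbb R^N\times\mathbb R .$$

Hence there is $R$ such that, for all large $i$, the graph $R^{-1}M^i_{-R^2}$ is $C^1$-close to $S$ in $B_{7\sqrt N}(0)$, with its upward normal pointing away from the axis. Every closed ball of radius $2\sqrt N$ centred at a point $(y,0)$ with $|y|=4\sqrt N$ then lies strictly above this graph.

The boundary of such a ball takes time $2$ to shrink to its centre. By the avoidance principle, $(y,0)$ lies strictly above $R^{-1}M^i_0$. In other words, $u^{\epsilon_i}(\cdot,t_i)<s_i$ on the sphere of radius $4\sqrt NR\epsilon_i$ about $x_i$. For large $i$ this radius is less than $\delta$, a contradiction. ∎

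## 5. Proof of the theorem

**Claim.** *For $|s|<s_0$ and $T>0$, the set $\{u(\cdot,T)>s\}$ is connected.*

*Proof.* Take points $p_0,q_0$ in this set, and choose $\delta>0$ with

$$s+(2T+4)\delta\le\min\{s_0,\ u(p_0,T),\ u(q_0,T)\}.$$

Fix $\epsilon$ so small that Proposition 3 applies and $|u^\epsilon-u|\le\delta$ up to time $T$. By (4), $u^\epsilon$ extends continuously to the sphere $\mathbb R^N\cup\{\infty\}$, with the constant value $c_\infty$ at $\infty$. On this sphere, for $0\le t\le T$, define

$$f=u^\epsilon-s-\delta(1+T-t),$$

$$\Omega_t=\{f(\cdot,t)>0\},\qquad E_t=\{u^\epsilon(\cdot,t)\ge s+\delta(3+T+t)\}.$$

Then $f\ge2\delta$ on $E_t$. Also $p_0,q_0\in E_T$, and $\Omega_T\setminus\{\infty\}\subset\{u(\cdot,T)>s\}$.

Call $t$ *good* if $E_t$ meets at most one component of $\Omega_t$. Removing $\infty$ does not disconnect a connected open set, so it suffices to show that $T$ is good.

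Time $0$ is good, since $\Omega_0$ is connected. The good times form an open subset of $[0,T]$. Indeed, at a good time the compact set $E_t$ has a connected open neighbourhood $U\Subset\Omega_t$, and $E_{t'}\subset U\subset\Omega_{t'}$ for $t'$ near $t$. So if $T$ is bad, there is a first bad time $t_*>0$.

Take two components of $\Omega_{t_*}$ that meet $E_{t_*}$. Let $p,q\in E_{t_*}$ be points where $u^\epsilon(\cdot,t_*)$ attains its maximum on these components. By (3), $u^\epsilon_t\le0$ at a spatial local maximum, and $u^\epsilon$ is constant in time at $\infty$. The threshold defining $E_t$ increases at rate $\delta$, so $p,q\in E_{t_*-h}$ for small $h>0$. Since $t_*-h$ is good, there is a path $\gamma_h$ from $p$ to $q$ in $\Omega_{t_*-h}$. We will push this path into $\Omega_{t_*}$.

Proposition 3 applies at each point of the compact set

$$Z=\{x\in\mathbb R^N:\ f=0,\ Df=0,\ f_t\le0\text{ at }(x,t_*)\}.$$

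So $Z$ is covered by finitely many open balls $B_k$, centred in $Z$ and of radius less than $\delta$, with $f(\cdot,t_*)<0$ on $\partial B_k$. Since $|Df|\le1$, none of them contains $p$. For small $h$, the path $\gamma_h$ cannot meet any $\partial B_k$. Hence it avoids all the $B_k$.

Outside these balls, at time $t_*$, we have $f_t>0$ wherever $f=0$ and $Df=0$. By compactness there are $\mu,\beta>0$ such that, at time $t_*$,

$$f_t+\mu|Df|^2\ge\beta\qquad\text{on }\{|f|\le\beta\}\setminus\bigcup_kB_k. \tag{7}$$

The continuous map $\Phi(x)=x+h\mu Df(x,t_*)$ fixes $p$, $q$ and $\infty$. Uniformly in $x$, Taylor's formula gives

$$f(\Phi(x),t_*)=f(x,t_*-h)+h\big(f_t+\mu|Df|^2\big)(x,t_*)+O(h^2). \tag{8}$$

Let $h$ be small and $x\in\gamma_h$. Then $f(x,t_*-h)>0$, and so $f(x,t_*)\ge-\beta$. If $f(x,t_*)\le\beta$, then $f(\Phi(x),t_*)>0$ by (7) and (8). Otherwise $f(\Phi(x),t_*)\ge\beta-h\mu>0$.

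Thus $\Phi\circ\gamma_h$ joins $p$ to $q$ in $\Omega_{t_*}$, a contradiction. ∎

The sign of $d$ was arbitrary, so the Claim also applies to $-u$. Hence, at every time, $\{u>s\}$ and $\{u<s\}$ are connected for $|s|<s_0$. Taking $s=0$ shows that $\mathbb R^N\setminus\Gamma_t$ has at most two components.

For $0<s<s_0$, the connected open sets $\{u>-s\}$ and $\{u<s\}$ cover $\mathbb R^N$. Since $H_1(\mathbb R^N)=0$, the Mayer–Vietoris sequence shows that their intersection $\{|u|<s\}$ is connected. The closures of these intersections are compact and connected, and they decrease to $\Gamma_t$ as $s\downarrow0$. Therefore $\Gamma_t$ is connected. This proves the theorem. ∎
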